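\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Ql}{\overline{\QQ}_\ell}
\newcommand{\conn}{{\operatorname{conn}}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

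\title{Sharp density bounds for the radical characterization of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $A'$ be square-free abelian varieties over a number field $K$. Hui proved that they are isogenous if $A$ has connected $\ell$-adic monodromy and $|A(\FF_\p)|$ and $|A'(\FF_\p)|$ have the same prime factors for a density one set of $\p$. We show that upper density greater than $1/2$ is enough. If $A$ is square-free over $\Kbar$, then connectedness is not needed once the density exceeds $1-1/(4g)$, where $g$ bounds the dimensions. The first bound is optimal, and so is the second when $g$ is a power of $2$. For general square-free $A$, connectedness can be dropped in dimensions $1$ and $2$ and in no higher dimension. The main step holds for all pairs of abelian varieties: for almost all $\p$, the two point counts have the same prime factors exactly when the two reductions have the same simple factors.
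\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a non-zero abelian variety over a number field $K$. At a prime $\p$ of good reduction, write $A_\p$ for the reduction and $P_{A,\p}(x)$ for its Frobenius polynomial, so that $|A(\FF_\p)|=P_{A,\p}(1)$. Given a set $\Lambda$ of rational primes, let $\rad_\Lambda(N)$ be the product of the $\ell\in\Lambda$ that divide $N$. The function $\p\mapsto\rad_\Lambda|A(\FF_\p)|$ ignores the multiplicities of the simple isogeny factors of $A$. One calls $A$ \textbf{square-free} if these multiplicities all equal $1$. Let $K_A^\conn$ be the smallest extension of $K$ over which the $\ell$-adic monodromy groups of $A$ become connected.

Hui \cite[Theorem 1.1]{Hui} proved the following. Suppose that $A$ and $A'$ are square-free, that $K_A^\conn=K$, and that $\Lambda$ has density $1$. If $\rad_\Lambda|A(\FF_\p)|=\rad_\Lambda|A'(\FF_\p)|$ for a density $1$ set of $\p$, then $A$ and $A'$ are isogenous. Whether $K_A^\conn=K$ is needed was left open \cite[Remarks 1.3]{Hui}. Our aim is to find how many primes $\p$ are really required, and what is true without connectedness.

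We call $A$ \textbf{geometrically square-free} if $A_\Kbar$ is square-free. When $K_A^\conn=K$ this is the same as being square-free, because then $\End(A_\Kbar)=\End(A)$. We call $\Lambda$ \textbf{thick} if
\[
\sum_{\ell\in\Lambda,\ \ell\text{ splits completely in }F}\frac1\ell=\infty
\quad\text{for every number field }F.
\]
Every set of density $1$ is thick, and so are some sets of density $0$ (\S\ref{exLambda}). For a pair $A,A'$, let $n:=[K_A^\conn:K]$, let $g$ be the largest dimension of a simple factor of $A\times A'$ over $K$, and put
\[
\theta(A,A'):=\min\Big\{1-\frac1{2n},\ 1-\frac1{4g}\Big\}.
\]

\begin{theorem}\label{main}
Let $A$ be a geometrically square-free abelian variety over a number field $K$, and let $\Lambda$ be thick. Let $A'$ be a square-free abelian variety over $K$ such that
\[
\rad_\Lambda|A(\FF_\p)|=\rad_\Lambda|A'(\FF_\p)|
\]
for a set of $\p$ of upper density greater than $\theta(A,A')$. Then $A$ and $A'$ are isogenous over $K$.
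\end{theorem}

Under Hui's hypotheses we have $\theta(A,A')=1/2$. We will deduce Theorem \ref{main} from a result on the one-sided condition
\begin{equation}\label{div}
\rad_\Lambda|A'(\FF_\p)|\ \text{ divides }\ \rad_\Lambda|A(\FF_\p)|,
\end{equation}
which strengthens \cite[Theorem 1.2]{Hui} in the same way.

\begin{theorem}\label{onesided}
Let $A$ be geometrically square-free, let $A'$ be any abelian variety over $K$, and let $\Lambda$ be thick. If \eqref{div} holds for a set of $\p$ of upper density greater than $\theta(A,A')$, then every simple factor of $A'$ is isogenous over $K$ to a factor of $A$.
\end{theorem}

The next theorem answers Hui's question in every dimension.

\begin{theorem}\label{surfaces}
\leavevmode
\begin{enumerate}[(a)]
\item Theorems \ref{main} and \ref{onesided} hold for every square-free $A$ of dimension at most $2$, with $\theta(A,A')$ replaced by $1-1/(2n)$. If also $\dim A'\le2$, they hold with $\theta(A,A')$ replaced by $15/16$.
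\item In each dimension $\ge3$ there is a square-free $A/\QQ$, together with a square-free $A'/\QQ$ not isogenous to it, such that $|A(\FF_p)|$ and $|A'(\FF_p)|$ have the same prime factors for all large $p$.
\end{enumerate}
\end{theorem}

The remaining theorems put no condition on the abelian varieties. The first says what \eqref{div} means at an individual prime, and underlies the other positive results.

\begin{theorem}\label{local}
Let $A$ and $A'$ be abelian varieties over $K$. There is a union of conjugacy classes $\cC\subseteq\Gal(K_{A\times A'}^\conn/K)$ with the following property. For every thick $\Lambda$, the conditions below are equivalent for all $\p$ outside a set of density $0$:
\begin{enumerate}[(a)]
\item the divisibility \eqref{div} holds;
\item every simple factor of $A'_\p$ is isogenous over $\FF_\p$ to a factor of $A_\p$;
\item $\Frob_\p\in\cC$.
\end{enumerate}
If $\Lambda$ has density $1$, then the number of exceptional $\p$ of norm at most $x$ is $O\big(x/((\log x)(\log\log x)^\kappa)\big)$ for some $\kappa>0$.
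\end{theorem}

\begin{theorem}\label{geometric}
Let $A$ and $A'$ be abelian varieties over $K$ and let $\Lambda$ be thick. If \eqref{div} holds for a set of $\p$ of upper density greater than $1-1/(2\dim A')$, then every simple factor of $A'_\Kbar$ is isogenous to a factor of $A_\Kbar$. If $\End(A'_\Kbar)=\End(A')$, then positive upper density suffices.
\end{theorem}

Finally, we describe all pairs for which \eqref{div} holds almost everywhere. Write
\[
R:=\End((A\times A')_\Kbar)\otimes_\ZZ\CC=\prod_{i\in I}\End_\CC(M_i\oplus M_i'),
\]
where $M_i$ and $M_i'$ are the images of the projectors onto $A$ and $A'$ in the $i$-th simple $R$-module. The group $\Gal_K$ acts $\CC$-linearly on $R$ through a finite quotient. It fixes the two projectors and permutes $I$. An element $\sigma$ that fixes $i$ therefore acts on the $i$-th factor as conjugation by some
\[
(u,u')\in\GL(M_i)\times\GL(M_i'),
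\]
which is unique up to a common scalar. We call $(\sigma,i)$ an \textbf{obstruction} if $\sigma$ fixes $i$ and some eigenvalue of $u'$ is not an eigenvalue of $u$.

\begin{theorem}\label{criterion}
Let $A$ and $A'$ be abelian varieties over $K$ and let $\Lambda$ be thick. Then \eqref{div} holds for almost all $\p$ if and only if there is no obstruction. In that case it holds for every $\p$ of good reduction.
\end{theorem}

\begin{remarks}
The examples in \S\ref{examples} show the following.
\begin{enumerate}[(i)]
\item The bound $1/2$ (for $n=1$) and the bound $15/16$ are optimal. The bounds $1-1/(4g)$ and $1-1/(2\dim A')$ are optimal when $g$, respectively $\dim A'$, is a power of $2$. For other $g$ we do not determine the best constant in Theorem \ref{main}; it lies between $1-1/(2g)$ and $1-1/(4g)$.
\item Thickness cannot be replaced by ``density greater than $1-\varepsilon$'', even for a fixed elliptic curve $A$. Nor can the divergence in its definition be replaced by the sum having infinitely many terms. We do not claim that thickness is necessary.
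\end{enumerate}
\end{remarks}

\subsection{Some previous results}
Hall and Perucca \cite{HP} proved the radical characterization for elliptic curves. Ratazzi \cite{Rat} and Perucca \cite{Pe} extended it to abelian varieties fully of type $\operatorname{GSp}$ and, over $\Kbar$, to products of these and elliptic curves. For those varieties $\Lambda$ may be any infinite set. Like \cite{Hui}, these papers use a density $1$ set of $\p$.

Smaller sets of $\p$ have been treated for other local data. Rajan \cite{Raj} showed that two semisimple $r$-dimensional $\ell$-adic representations are isomorphic if their Frobenius traces agree on a set of upper density greater than $1-1/(2r^2)$. Khare and Larsen \cite[Theorem 5]{KL} showed, in dimension at most $g$, that $\Hom(A_\Kbar,A'_\Kbar)\ne0$ if the geometric reductions have a common factor on a set of upper density greater than $1-e^{-6g^2}/g!^{2g}$.

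We take two ideas from \cite{Hui}: the use of Pink's theorem to compare weights, and the rescaling of a Frobenius element by a homothety at primes $\ell$ where one of its eigenvalues is an $m$-th power. Counting components by orthogonality of characters, and testing sharpness with quadratic twists, follow the work of Serre and Rajan on strong multiplicity one. Theorem \ref{surfaces}(b) is a direct adaptation of an example of D.~Prasad \cite[Remark 4]{KL}.

\subsection{Notation}
Abelian varieties are non-zero, and ``factor'' means isogeny factor. The primes $\p,\q$ of $K$ are always of good reduction for the varieties at hand. Densities are natural densities, and ``almost all'' means outside a set of density $0$. We put $\Gal_K:=\Gal(\Kbar/K)$. Throughout, $X:=A\times A'$ and $r:=2\dim X$. Constants may depend on $A$, $A'$, $K$ and $\Lambda$, but not on $\ell$.

\subsection{Overview}
In \S\ref{background} we collect known facts on monodromy groups. In \S\ref{radicals} we prove Theorem \ref{local} by sieving with many primes $\ell$ at once. The sieve needs a lower bound for the local densities that has the right order in $\ell$ and holds in each coset of a fixed open subgroup of $\Gal_K$. In \S\ref{weights} we compare $\cC$ with the obstructions and prove Theorems \ref{geometric} and \ref{criterion}. In \S\ref{proofs} we count obstructions and prove Theorems \ref{main}, \ref{onesided} and \ref{surfaces}(a). The examples are in \S\ref{examples}.

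\section{Background}\label{background}

\subsection{Galois representations}
Let $\rho_\ell$ and $\bar\rho_\ell$ be the representations of $\Gal_K$ on the Tate module $T_\ell(X)$ and on $X[\ell]$. For $\p\nmid\ell$, the element $\rho_\ell(\Frob_\p)$ is semisimple on $V_\ell(X)=V_\ell(A)\oplus V_\ell(A')$, with characteristic polynomials $P_{A,\p}$ and $P_{A',\p}$ on the two summands. Thus $\ell$ divides $|A(\FF_\p)|$ if and only if $\Frob_\p$ has the eigenvalue $1$ on $A[\ell]$.

Let $G_\ell$ be the Zariski closure of $\rho_\ell(\Gal_K)$ in $\GL_{V_\ell(X)}$. By Faltings \cite{Fa}, its identity component $G_\ell^\circ$ is reductive with commutant $\End(X_\Kbar)\otimes\QQ_\ell$. By a theorem of Serre (see \cite{LP}), the kernel of $\Gal_K\to G_\ell/G_\ell^\circ$ does not depend on $\ell$. Its fixed field is $K_X^\conn$, which is therefore unramified at the primes of good reduction. Put
\[
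\Pi:=\Gal(K_X^\conn/K).
\]
For $\gamma\in\Pi$, let $G_\ell^\gamma$ be the corresponding coset of $G_\ell^\circ$; it is geometrically irreducible. Let $\mathcal G_\ell$ be the Zariski closure of $G_\ell^\circ$ in $\GL_{T_\ell(X)}$, and let $H_\ell$ be its special fibre.

\begin{theorem}\label{image}
There are a finite Galois extension $L/K$ containing $K_X^\conn$ and integers $\ell_0\ge b\ge1$ such that the groups $\Gamma_\ell:=\bar\rho_\ell(\Gal_L)$ satisfy the following.
\begin{enumerate}[(a)]
\item For $\ell>\ell_0$, the group scheme $\mathcal G_\ell$ is smooth with connected reductive fibres and contains the homotheties, and $[H_\ell(\FF_\ell):\Gamma_\ell]\le b$.
\item The map $\Gal_L\to\prod_{\ell>\ell_0}\Gamma_\ell$ is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
For $L=K_X^\conn$, reductivity and the bounded index are due to Serre and Wintenberger \cite{Wi}; see also \cite[Theorem 1.2]{Zy}. The statement on homotheties follows from Bogomolov \cite{Bo}. Enlarging $L$ changes the index by a bounded factor.

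By \cite{Se2}, there is a finite extension $K_1/K$ such that $\Gal_{K_1}$ surjects onto $\prod_\ell\rho_\ell(\Gal_{K_1})$. Take $L\supseteq K_1$. The image of $\Gal_L$ is an open subgroup of this product, so it contains the product of all but finitely many factors. This gives (b).
\end{proof}

Fix $L$, and put $e:=[L:K]$ and $m:=b!$. For $\ell>\ell_0$, every $m$-th power in $H_\ell(\FF_\ell)$ lies in $\Gamma_\ell$. In particular $\Gamma_\ell$ contains the scalars $(\FF_\ell^\times)^m$ and all unipotent elements of $H_\ell(\FF_\ell)$. At most $r$ scalar multiples of a given matrix have the eigenvalue $1$. So for each coset $\Delta$ of $\Gamma_\ell$ in $\bar\rho_\ell(\Gal_K)$,
\begin{equation}\label{upper}
|\{h\in\Delta:\det(1-h)=0\}|\le\frac{rm}{\ell-1}\,|\Delta|.
\end{equation}

\subsection{Reductive groups and weights}\label{bgweights}
Fix $\ell$ and an isomorphism $\Ql\simeq\CC$. Write $G$, $G^\gamma$, $V$ and $V'$ for the base changes to $\CC$ of $G_\ell$, $G_\ell^\gamma$, $V_\ell(A)$ and $V_\ell(A')$. Choose a Borel subgroup $B$ of $G^\circ$ and a maximal torus $T\subseteq B$. Let $\Omega$ be the set of weights of $T$ on $V\oplus V'$.

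Pink \cite[Theorem 5.10]{Pi} proved that $G^\circ$ is generated by the images of cocharacters whose weights on $V\oplus V'$ lie in $\{0,1\}$. We use this through the following lemma.

\begin{lemma}\label{extreme}
If $\chi\in\Omega$ is a convex combination, with positive coefficients, of weights $\eta_j\in\Omega$, then $\eta_j=\chi$ for all $j$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of cocharacters $\mu$ of $T$ with $\langle\Omega,\mu\rangle\subseteq\{0,1\}$. Its rational span is stable under the Weyl group. By Pink's theorem, this span surjects onto the rational cocharacter space of the abelianization of $G^\circ$, and has non-zero image in that of each simple adjoint factor. The latter spaces are irreducible, non-trivial and pairwise non-isomorphic representations of the Weyl group. Hence $\mathcal M$ spans the whole rational cocharacter space of $T$.

Since $0$ and $1$ are the endpoints of $[0,1]$, we have $\langle\eta_j,\mu\rangle=\langle\chi,\mu\rangle$ for all $\mu\in\mathcal M$. So $\eta_j=\chi$.
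\end{proof}

Since $R$ is the commutant of $G^\circ$, we can write
\begin{equation}\label{decomp}
V=\bigoplus_{i\in I}W_i\otimes M_i,\qquad V'=\bigoplus_{i\in I}W_i\otimes M_i',
\end{equation}
with pairwise non-isomorphic irreducible representations $W_i$ of $G^\circ$. Let $\chi_i$ be the highest weight of $W_i$. The weights of $W_i$ lie in the convex hull of the Weyl orbit of $\chi_i$, so by Lemma \ref{extreme} they lie in that orbit. In particular $\chi_i$ is not a weight of $W_j$ for $j\ne i$. We may therefore identify $M_i$ and $M_i'$ with the $\chi_i$-weight spaces of $V$ and $V'$.

The Galois action on $R$ factors through $\Pi$, and $\gamma\in\Pi$ acts as conjugation by any element of $G^\gamma$.

\section{Radicals of point counts and of Frobenius polynomials}\label{radicals}

\subsection{Setup}
Call $h\in G_\ell(\Ql)$ \textbf{nested} if each of its eigenvalues on $V_\ell(A')$ is also an eigenvalue on $V_\ell(A)$. This is a Zariski closed condition: it says that $P(h)^r$ vanishes on $V_\ell(A')$, where $P$ is the characteristic polynomial of $h$ on $V_\ell(A)$. Define
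\[
\cC:=\{\gamma\in\Pi:\text{ for every $\ell$, all elements of $G_\ell^\gamma(\Ql)$ are nested}\}.
\]
This set is stable under conjugation.

Fix a coset $\sigma\Gal_L$ whose image $\gamma\in\Pi$ is not in $\cC$. Let $\mathcal P$ be the set of primes of $K$ that are unramified in $L$ and have a Frobenius element in $\sigma\Gal_L$. Put $\Delta_\ell:=\bar\rho_\ell(\sigma\Gal_L)$. Let $\delta_\ell$ be the proportion of elements of $\Delta_\ell$ that have the eigenvalue $1$ on $A'[\ell]$ but not on $A[\ell]$.

\begin{proposition}\label{lower}
There are a number field $F$ and a constant $0<c\le1$ such that $\delta_\ell\ge c/\ell$ for all large $\ell$ that split completely in $F$.
\end{proposition}

\subsection{Strategy}
Thanks to the homotheties, it is enough to show that a positive proportion of $\Delta_\ell$ has an eigenvalue on $A'[\ell]$ that is an $m$-th power in $\FF_\ell^\times$ and does not occur on $A[\ell]$. A single Frobenius element, chosen independently of $\ell$, supplies one such element. If it has as many distinct eigenvalues as possible, then it normalizes a Borel subgroup of $H_\ell$ defined over $\FF_\ell$. We multiply it by elements of this Borel subgroup and then count conjugates.

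\subsection{The field $F$}

\begin{lemma}\label{aux}
There is a prime $\q\in\mathcal P$ such that
\begin{enumerate}[(i)]
\item some root $\pi$ of $P_{A',\q}$ is not a root of $P_{A,\q}$;
\item for every $\ell$, no element of $G_\ell^\gamma(\Ql)$ has more distinct eigenvalues than $P_{X,\q}$ has distinct roots.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\ell$, the images of the Frobenius elements lying in $\sigma\Gal_L$ are dense in $\rho_\ell(\sigma\Gal_L)$ by the Chebotarev theorem, even after finitely many primes are discarded. They are therefore Zariski dense in $G_\ell^\gamma$.

Let $k$ be the largest integer such that $P_{X,\q}$ has $k$ distinct roots for infinitely many $\q\in\mathcal P$. Having at most $k$ distinct eigenvalues is a closed condition, so it holds on $G_\ell^\gamma$ for every $\ell$. Since $\gamma\notin\cC$, there is an $\ell_1$ for which the non-nested elements form a non-empty open subset of $G_{\ell_1}^\gamma$. The elements with exactly $k$ distinct eigenvalues form another. By irreducibility the two open sets meet, and their intersection contains the image of some $\Frob_\q$ with $\q\in\mathcal P$ and $\q\nmid\ell_1$.
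\end{proof}

Fix $\q$ and $\pi$, and take $\Frob_\q\in\sigma\Gal_L$. Let $F$ be the splitting field of $P_{X,\q}(x^m)$. Consider a prime $\ell>\ell_0$ that splits completely in $F$, and embed $F$ in $\QQ_\ell$. We take $\ell$ large enough that $\q\nmid\ell$ and that distinct roots of $P_{X,\q}$ stay distinct modulo $\ell$. A bar denotes reduction modulo $\ell$. Note that $\bar\pi\in(\FF_\ell^\times)^m$.

Put $s:=\rho_\ell(\Frob_\q)$, so that $\Delta_\ell=\Gamma_\ell\bar s$. The element $s$ normalizes $\mathcal G_\ell$.

\begin{lemma}\label{borel}
There is a Borel subgroup $B_\ell=U_\ell\rtimes S_\ell$ of $H_\ell$ over $\FF_\ell$, with unipotent radical $U_\ell$ and maximal torus $S_\ell$, that is normalized by $\bar s$ and has the following property. There are homomorphisms $\psi_a\colon S_\ell(\FF_\ell)\to\FF_\ell^\times$, indexed by the roots $a$ of $P_{X,\q}$, such that for all $v\in U_\ell(\FF_\ell)$ and $t\in S_\ell(\FF_\ell)$, the eigenvalues of $vt^e\bar s$ on $A[\ell]$ are the $\bar a\,\psi_a(t)$ with $P_{A,\q}(a)=0$, and those on $A'[\ell]$ are the $\bar a\,\psi_a(t)$ with $P_{A',\q}(a)=0$.
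\end{lemma}

\begin{proof}
The element $s$ is semisimple, and its distinct eigenvalues lie in $\ZZ_\ell$ and differ by units. So $T_\ell(X)$ is the direct sum of the eigenlattices $\mathcal L_a$ of $s$. Let $\mathcal D\subseteq\GL_{T_\ell(X)}$ be the split torus of elements that act as a scalar on each $\mathcal L_a$.

We claim that every torus $S\subseteq(G_\ell^\circ)_{\Ql}$ that commutes with $s$ lies in $\mathcal D_{\Ql}$. For $t\in S$, the eigenvalues of $ts\in G_\ell^\gamma$ are the $a\chi(t)$, where $\chi$ runs over the weights of $S$ on $\mathcal L_a\otimes\Ql$. Distinct pairs $(a,\chi)$ give distinct functions on $S$, and hence distinct values at a general $t$. By Lemma \ref{aux}(ii) there is only one $\chi$ for each $a$. This proves the claim.

Conjugation by a semisimple element stabilizes a Borel subgroup and a maximal torus in it \cite[Theorem 7.5]{St}. Apply this to $s$ and $(G_\ell^\circ)_{\Ql}$, and let $\nu$ be the sum of the corresponding positive coroots. The cocharacter $\nu$ commutes with $s$, and its centralizer in $(G_\ell^\circ)_{\Ql}$ is a maximal torus. By the claim, $\nu$ is a cocharacter of $\mathcal D$, so it is defined over $\ZZ_\ell$. It factors through the closed subscheme $\mathcal G_\ell$ because $\mathbb G_m$ is flat.

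Let $\mathcal S$ be the centralizer of $\nu$ in $\mathcal G_\ell$. It is smooth over $\ZZ_\ell$ and its formation commutes with base change \cite[Theorem 4.1.7]{Co}. Its generic fibre is a torus, so $\mathcal S$ is commutative. Its special fibre $S_\ell$ is the centralizer of a torus in $H_\ell$, so it is connected and reductive. Thus $S_\ell$ is a maximal torus of $H_\ell$, and $\nu$ is a regular cocharacter of $H_\ell$. Put
\[
U_\ell:=\{v\in H_\ell:\lim_{z\to0}\nu(z)v\nu(z)^{-1}=1\}.
\]
Then $B_\ell:=U_\ell\rtimes S_\ell$ is a Borel subgroup over $\FF_\ell$. It is normalized by $\bar s$, since $\bar s$ commutes with $\nu$.

Let $\phi$ be the automorphism of $\mathcal S$ given by conjugation by $s$. We have $s^e\in\mathcal S(\ZZ_\ell)$, so $\phi^e=1$. Define the endomorphism $\Nm(t):=\prod_{j=0}^{e-1}\phi^j(t)$ of $\mathcal S$. On the generic fibre its image is a torus commuting with $s$. By the claim and the flatness of $\mathcal S$, the map $\Nm$ factors through $\mathcal D$. For $t\in S_\ell(\FF_\ell)$, let $\psi_a(t)$ be the scalar by which $\Nm(t)$ acts on $\mathcal L_a/\ell\mathcal L_a$. Then $\Nm(t)\bar s$ has the eigenvalues listed in the lemma.

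Each $t\,\phi^j(t)^{-1}$ lies in the subgroup $\{y\,\phi(y)^{-1}:y\in S_\ell(\FF_\ell)\}$. Hence $t^e=\Nm(t)\,y\,\phi(y)^{-1}$ for some $y$, which says that $t^e\bar s=y\,\Nm(t)\bar s\,y^{-1}$. Finally, conjugating by $\nu(z)$ and letting $z\to0$ shows that $vt^e\bar s$ and $t^e\bar s$ have the same characteristic polynomials on $A[\ell]$ and on $A'[\ell]$.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}
We need a weak form of known results on covering groups by cosets.

\begin{lemma}\label{cosets}
There is a constant $c_1>0$, depending only on $r$, with the following property. In a finite group $Q$, a union of at most $r$ cosets of subgroups that omits the identity omits at least $c_1|Q|$ elements.
\end{lemma}

\begin{proof}
Let the subgroups have indices $d_1\le\dots\le d_k$, and put $D_j:=d_1\cdots d_j$ and $D_0:=1$. Let $j\ge0$ be least such that $j=k$ or $d_{j+1}>2rD_j$. Then $D_{i+1}\le2rD_i^2$ for $i<j$, so $D_j$ is bounded in terms of $r$. The intersection of the first $j$ subgroups has at least $|Q|/D_j$ elements and misses the first $j$ cosets. The other cosets contain at most $|Q|/(2D_j)$ elements in all.
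\end{proof}

Let $Y$ be the set of $h\in\Delta_\ell$ having an eigenvalue on $A'[\ell]$ that lies in $(\FF_\ell^\times)^m$ and is not an eigenvalue on $A[\ell]$. It is stable under conjugation by $\Gamma_\ell$.

For each root $a$ of $P_{A,\q}$, the set
\[
\{t\in S_\ell(\FF_\ell):\bar\pi\,\psi_\pi(t)^m=\bar a\,\psi_a(t)^m\}
\]
is empty or a coset of a subgroup. It omits the identity because $\bar\pi\ne\bar a$. By Lemma \ref{cosets}, at least $c_1|S_\ell(\FF_\ell)|$ elements $t$ avoid all these sets. For such $t$ and any $v\in U_\ell(\FF_\ell)$ we have $vt^{em}\in\Gamma_\ell$, and so $vt^{em}\bar s\in Y$ by Lemma \ref{borel}. The fibres of $t\mapsto t^{em}$ have at most $(em)^r$ elements. Therefore at least $c_2|B_\ell(\FF_\ell)|$ elements of $Y$ normalize $B_\ell$, where $c_2:=c_1(em)^{-r}$.

Let $\mathcal B$ be the set of $H_\ell(\FF_\ell)$-conjugates of $B_\ell$. For $h\in H_\ell(\FF_\ell)\bar s$, let $f(h)$ be the number of members of $\mathcal B$ that $h$ normalizes. The $\Gamma_\ell$-orbit of $B_\ell$ has at least $|\Gamma_\ell|/|B_\ell(\FF_\ell)|$ members, so
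\[
\sum_{h\in Y}f(h)\ge c_2|\Gamma_\ell|.
\]
The elements of $H_\ell(\FF_\ell)\bar s$ that fix a given point of $\mathcal B\times\mathcal B$ form either the empty set or a coset of its stabilizer in $H_\ell(\FF_\ell)$. By the Bruhat decomposition, the number of $H_\ell(\FF_\ell)$-orbits on $\mathcal B\times\mathcal B$ is at most the order of the Weyl group. This order is at most $r!$, since the Weyl group permutes the weights of $X[\ell]$ faithfully. Hence
\[
\sum_{h\in H_\ell(\FF_\ell)\bar s}f(h)^2\le r!\,|H_\ell(\FF_\ell)|\le r!\,b\,|\Gamma_\ell|.
\]
The Cauchy--Schwarz inequality now gives $|Y|\ge c|\Gamma_\ell|$ with $c:=c_2^2/(r!\,b)$.

Take $h\in Y$, and let $\lambda\in(\FF_\ell^\times)^m$ be an eigenvalue as in the definition of $Y$. Then $\lambda^{-1}h$ lies in $\Delta_\ell$ and is counted by $\delta_\ell$. So $|Y|\le\ell\,\delta_\ell|\Gamma_\ell|$, and $\delta_\ell\ge c/\ell$. \qed

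\subsection{Proof of Theorem \ref{local}}\label{pflocal}
By Tate's theorem \cite{Ta}, condition (b) says that every root of $P_{A',\p}$ is a root of $P_{A,\p}$. So (c) implies (b). If (b) holds, then $P_{A',\p}$ divides $P_{A,\p}^{\,r}$ in $\ZZ[x]$, and setting $x=1$ gives (a). These two implications have no exceptions. It remains to bound, for each of the finitely many cosets $\sigma\Gal_L$ as above, the set of $\p\in\mathcal P$ that satisfy (a).

Let $\Lambda_0$ be the set of $\ell\in\Lambda$ that split completely in $F$, with finitely many removed so that $\ell>\ell_0$ and $c/\ell\le\delta_\ell<1$. This is possible by Proposition \ref{lower} and \eqref{upper}. Say that $\ell$ \textbf{detects} $\p$ if $\ell$ divides $|A'(\FF_\p)|$ but not $|A(\FF_\p)|$. A prime satisfying (a) is detected by no $\ell\in\Lambda_0$.

Let $d$ denote a product of distinct primes of $\Lambda_0$. By Theorem \ref{image}(b), the coset $\sigma\Gal_L$ is equidistributed in $\prod_{\ell\mid d}\Delta_\ell$. Apply the Chebotarev theorem to $L(X[d])/K$. The primes detected by every $\ell\mid d$ have relative density $\prod_{\ell\mid d}\delta_\ell$ in $\mathcal P$. Those detected by no $\ell\mid d$ have relative density
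\[
\prod_{\ell\mid d}(1-\delta_\ell)\le\exp\Big(-c\sum_{\ell\mid d}\frac1\ell\Big).
\]
Since $\Lambda$ is thick, this can be made arbitrarily small. So the exceptional set has density $0$.

Now suppose that $\Lambda$ has density $1$, so that $\Lambda_0$ has positive density. We use the following consequence of \cite[Theorems 1.3 and 1.4]{LO}. Let $N\supseteq K$ be Galois over $\QQ$, with degree and root discriminant at most $(\log x)^{1/6}$. Then the Chebotarev theorem for $N/K$ and primes of norm at most $x$ holds, for any union of classes, with error $O(x\exp(-(\log x)^{1/3}))$.

The Galois closure of $L(X[d])$ over $\QQ$ has degree $(2d)^{O(1)}$ and is unramified outside $d$ and a fixed finite set. Its root discriminant is thus $(2d)^{O(1)}$ by \cite[Proposition 6]{Se1}. So the estimate applies to all $d\le z^2$, where $z:=(\log x)^\eta$ for a small fixed $\eta>0$ and $x$ is large. Selberg's sieve \cite[Theorem 3.2]{HR} then bounds the number of undetected $\p\in\mathcal P$ of norm at most $x$ by
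\[
\frac{\operatorname{Li}(x)}{\Theta}+O\big(z^{O(1)}x\exp(-(\log x)^{1/3})\big),
\qquad
\Theta:=\sum_{d<z}\prod_{\ell\mid d}\frac{\delta_\ell}{1-\delta_\ell}.
\]
Give each $d$ whose prime factors are at most $z^{1/3}$ the weight $\prod_{\ell\mid d}c/\ell$. The weighted mean of $\log d$ is at most $\sum_{\ell\le z^{1/3}}(\log\ell)/\ell=\frac13\log z+O(1)$. So for large $z$, at least half of the total weight lies on $d<z$. Hence
\[
\Theta\ge\frac12\prod_{\ell\in\Lambda_0,\ \ell\le z^{1/3}}\Big(1+\frac c\ell\Big)\gg(\log z)^\kappa
\]
for some $\kappa>0$. This gives the stated bound. \qed

\section{Components and weights}\label{weights}

By Theorem \ref{local}, for thick $\Lambda$ the primes at which \eqref{div} fails have density
\[
\varepsilon:=1-|\cC|/|\Pi|.
\]
We now study $\cC$, using the notation of \S\ref{bgweights}. Let $\Pi_i$ be the stabilizer of $i\in I$ in $\Pi$. Let $\Pi':=\Gal(K_X^\conn/K_A^\conn)$; it has index $n$ in $\Pi$.

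\begin{proposition}\label{components}
\leavevmode
\begin{enumerate}[(a)]
\item If $\gamma\in\cC$, then no pair $(\gamma,i)$ is an obstruction.
\item If there is no obstruction, then $\cC=\Pi$.
\item We have $\cC\cap\Pi'\subseteq\{1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that $\gamma\in\cC$ fixes $i$. All Borel pairs of $G^\circ$ are conjugate, so some $s\in G^\gamma$ normalizes $B$ and $T$. This element preserves the $i$-th isotypic part of \eqref{decomp}, and hence fixes $\chi_i$. It therefore preserves the weight spaces $M_i$ and $M_i'$, and we may take $u$ and $u'$ to be its restrictions to them.

Put $k:=|\Pi|$. Then $s^k\in G^\circ$ normalizes $B$ and $T$, so $s^k\in T$. For $t\in T$, the element $\Nm(t):=\prod_{j=0}^{k-1}s^jts^{-j}$ thus commutes with $s$. For a character $\psi$ of $T$, let $V^\psi$ be the sum of the weight spaces of $V$ whose weight $\eta$ satisfies $\eta\circ\Nm=\psi$. The eigenvalues of $\Nm(t)s$ on $V$ are the numbers $a\psi(t)$, where $a$ is an eigenvalue of $s$ on $V^\psi$.

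Let $a'$ be an eigenvalue of $u'$. Then $a'\chi_i(t)^k$ is an eigenvalue of $\Nm(t)s$ on $V'$. Since $\Nm(t)s$ is nested, this number equals one of the $a\psi(t)$. As $T$ is irreducible, a single pair $(a,\psi)$ works for all $t$. So $a=a'$ and, in additive notation, $\psi=k\chi_i$. Now $\eta\circ\Nm=k\chi_i$ says that $\chi_i$ is the average of the weights $s^j\eta$. By Lemma \ref{extreme} this forces $\eta=\chi_i$. Thus $V^\psi=M_i$, and $a'$ is an eigenvalue of $u$.

(b) Let $h\in G^\gamma$. Take $i\in I$, and let $k$ be the length of its orbit under $\gamma$. Let $(u,u')$ be attached to $(\gamma^k,i)$. On $W_i\otimes(M_i\oplus M_i')$, the elements $h^k$ and $1\otimes(u,u')$ induce the same automorphism of $\End(M_i\oplus M_i')$. So $h^k$ acts there as $w\otimes(u,u')$ for some $w\in\GL(W_i)$.

The element $h$ permutes cyclically the $k$ summands of $V$ indexed by the orbit of $i$. Its eigenvalues on their sum are all the $k$-th roots of the eigenvalues of $w\otimes u$. The same holds for $V'$ with $w\otimes u'$. Since $(\gamma^k,i)$ is not an obstruction, the second set is contained in the first. This holds for every $i$, so $h$ is nested. As $\ell$ was arbitrary, $\gamma\in\cC$.

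(c) If $\gamma\in\Pi'$, then $G^\gamma$ projects onto the identity component of the monodromy group of $A$. So some $h\in G^\gamma$ acts trivially on $V$. If also $\gamma\in\cC$, then $h$ is unipotent. In characteristic $0$ this implies $h\in G^\circ$, so $\gamma=1$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
The divisibility \eqref{div} holds for almost all $\p$ if and only if $\cC=\Pi$. By Proposition \ref{components}(a) and (b), this happens if and only if there is no obstruction. When $\cC=\Pi$, the first paragraph of \S\ref{pflocal} gives \eqref{div} for all $\p$. \qed

\subsection{Proof of Theorem \ref{geometric}}
Suppose that some simple factor of $A'_\Kbar$ is not a factor of $A_\Kbar$. Then there is an $i$ with $M_i=0$ and $M_i'\ne0$. For any such $i$, every $(\gamma,i)$ with $\gamma\in\Pi_i$ is an obstruction. The orbit of $i$ consists of indices $j$ with $M_j'\ne0$, and there are at most $\dim V'$ of these. By Proposition \ref{components}(a),
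\begin{equation}\label{missing}
\varepsilon\ge\frac1{[\Pi:\Pi_i]}\ge\frac1{2\dim A'}.
\end{equation}
If $\End(A'_\Kbar)=\End(A')$, then $\Pi_i=\Pi$ and so $\varepsilon=1$. In each case the density hypothesis is contradicted. \qed

\section{Proof of Theorems \ref{main} and \ref{onesided}}\label{proofs}

In this section, $A$ is geometrically square-free or has dimension at most $2$. We prove Theorem \ref{surfaces}(a) at the same time.

\begin{proposition}\label{count}
Suppose that $\Hom(A,A')=0$, and that $M_i$ and $M_i'$ are both non-zero for some $i$. Then $\varepsilon\ge1/(2n)$. Moreover, $\varepsilon\ge1/(4g)$ if $A$ is geometrically square-free, and $\varepsilon\ge1/16$ if $\dim A\le2$.
\end{proposition}

We first deduce the theorems. Suppose that some simple factor of $A'$ is not a factor of $A$. Replacing $A'$ by that factor preserves \eqref{div} and does not increase $g$. So we may assume that $A'$ is simple and $\Hom(A,A')=0$. Choose $i$ with $M_i'\ne0$.

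If $M_i\ne0$, then Proposition \ref{count} contradicts the density hypothesis. If $M_i=0$, then \eqref{missing} gives $\varepsilon\ge1/(2\dim A')\ge1/(2g)$. Also $(1,i)$ is an obstruction, so $\cC\cap\Pi'=\emptyset$ by Proposition \ref{components}(a) and (c). This gives $\varepsilon\ge1/n$, and the density hypothesis is again contradicted. We have proved Theorem \ref{onesided} and its version in Theorem \ref{surfaces}(a).

Now suppose that $A$ and $A'$ are square-free and that their radicals agree on a set of the required upper density. By what we have just shown, $A'$ is isogenous to an abelian subvariety of $A$. Hence $K_{A'}^\conn\subseteq K_A^\conn$, and $A'$ inherits from $A$ the property of being geometrically square-free, or of having dimension at most $2$. We may therefore exchange $A$ and $A'$ and apply the one-sided result again. The two square-free varieties have the same simple factors, so they are isogenous. This proves Theorem \ref{main} and the rest of Theorem \ref{surfaces}(a).

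\subsection{Proof of Proposition \ref{count}}
Put $d:=\dim M_i$ and $d':=\dim M_i'$.

\begin{lemma}\label{size}
The number $[\Pi:\Pi_i]\,d^2$ is at most $2g$ if $A$ is geometrically square-free, and at most $8$ if $\dim A\le2$.
\end{lemma}

\begin{proof}
This number is the dimension of the direct factor $\prod_{j\in\Pi\cdot i}\End(M_j)$ of $\End(A_\Kbar)\otimes\CC$. In characteristic $0$ the latter algebra has dimension at most $2(\dim A)^2$, which gives the second bound.

If $A$ is geometrically square-free, then distinct simple factors of $A$ have no common factor over $\Kbar$. So the direct factor lies in $\End(A_{1,\Kbar})\otimes\CC$ for a single simple factor $A_1$ of $A$. The algebra $\End(A_{1,\Kbar})\otimes\QQ$ is a product of division algebras, each acting freely on the first rational homology of the corresponding factor of $A_{1,\Kbar}$. Its dimension is therefore at most $2\dim A_1\le2g$.
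\end{proof}

For $\gamma\in\Pi_i$, let $(u_\gamma,u_\gamma')$ be the pair attached to $(\gamma,i)$. Some power of it is scalar, so we may scale it to have finite order. The characters of $\Pi_i$ on the subspaces $\End(M_i)$ and $\Hom(M_i,M_i')$ of $R$ are then
\[
\alpha(\gamma)=|\tr u_\gamma|^2\quad\text{and}\quad\beta(\gamma)=\tr u_\gamma'\cdot\overline{\tr u_\gamma}.
\]

\begin{lemma}\label{trace}
If $\gamma\in\Pi_i\cap\cC$, then $\operatorname{Re}\beta(\gamma)=(d'/d)\,\alpha(\gamma)$.
\end{lemma}

\begin{proof}
By Proposition \ref{components}(a), every eigenvalue of $u_\gamma'$ is an eigenvalue of $u_\gamma$.

If $\dim A\le2$, then $d\le2$ by Lemma \ref{size}. The eigenvalues of $u_\gamma$ have absolute value $1$, so each such eigenvalue $a$ satisfies $\operatorname{Re}(a\,\overline{\tr u_\gamma})=|\tr u_\gamma|^2/d$. Summing over the $d'$ eigenvalues of $u_\gamma'$ gives the result.

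Suppose instead that $A$ is geometrically square-free. The $i$-th factor of $R$ is $Q\otimes_{E,\iota}\CC$, where $Q$ is a simple factor of $\End(X_\Kbar)\otimes\QQ$ with centre $E$ and $\iota\colon E\to\CC$ is an embedding. Since $\gamma$ fixes $i$, it preserves $Q$ and satisfies $\iota\circ\gamma=\iota$ on $E$. So it acts trivially on $E$. By the Skolem--Noether theorem it acts on $Q$ as conjugation by some $y\in Q^\times$.

Let $e_A\in Q$ be the component of the projector onto $A$; it commutes with $y$. The algebra $D:=e_AQe_A$ is a division algebra because $A_\Kbar$ is square-free. Hence the reduced characteristic polynomial of $e_Ay\in D$ is a power of an irreducible $\varphi\in E[x]$. Up to a common scalar, $u_\gamma$ and $u_\gamma'$ are the images of $e_Ay$ and $(1-e_A)y$. The reduced characteristic polynomial of $(1-e_A)y$ in $(1-e_A)Q(1-e_A)$ thus has only roots of $\varphi$ as roots. It lies in $E[x]$, so it too is a power of $\varphi$. It follows that $\tr u_\gamma'/d'=\tr u_\gamma/d$, which gives the result.
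\end{proof}

The group $\Pi_i$ has no non-zero invariant in $\Hom(M_i,M_i')$. Indeed, the translates of such an invariant by coset representatives of $\Pi/\Pi_i$ would lie in different factors of $R$, and their sum would be a non-zero element of $\Hom(A,A')\otimes\CC$. So $\sum_{\gamma\in\Pi_i}\beta(\gamma)=0$. Using Lemma \ref{trace} and the bounds $\alpha\le d^2$ and $|\beta|\le dd'$, we obtain
\[
\sum_{\gamma\in\Pi_i}\alpha(\gamma)
=\sum_{\gamma\in\Pi_i\setminus\cC}\Big(\alpha(\gamma)-\frac d{d'}\operatorname{Re}\beta(\gamma)\Big)
\le2d^2\,\varepsilon\,|\Pi|.
\]
We bound the left side from below in two ways. First, $\Pi'$ acts trivially on $\End(A_\Kbar)$. So $\Pi'\subseteq\Pi_i$ and $\alpha=d^2$ on $\Pi'$. As $\alpha\ge0$, the sum is at least $d^2|\Pi'|$, and $\varepsilon\ge1/(2n)$. Second, $\End(M_i)$ contains the trivial representation of $\Pi_i$, so the sum is at least $|\Pi_i|$. This gives $\varepsilon\ge1/(2[\Pi:\Pi_i]d^2)$, and Lemma \ref{size} completes the proof. \qed

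\section{Examples}\label{examples}

Let $E/\QQ$ be an elliptic curve without complex multiplication; its monodromy groups are connected. Write $E_a$ for its quadratic twist by $a$.

\subsection{Proof of Theorem \ref{surfaces}(b)}
Put $A:=E_2\times E_3\times E_6$ and $A':=A\times E$. The four curves are pairwise non-isogenous over $\QQ$, so $A$ and $A'$ are square-free. For $p>3$, one of $2$, $3$, $6$ is a square modulo $p$, so $|E(\FF_p)|$ divides $|A(\FF_p)|$. Hence $|A(\FF_p)|$ and $|A'(\FF_p)|$ have the same prime factors. The dimensions differ, so $A$ and $A'$ are not isogenous over any field. For higher dimensions, multiply both by further distinct twists of $E$. \qed

\subsection{The bounds $1/2$ and $1-1/(4g)$}\label{exJ}
The non-isogenous curves $E$ and $E_2$ have equal point counts at half of the primes. So $1/2$ is optimal.

Let $g$ be a power of $2$ and let $\zeta$ be a primitive $8g$-th root of unity. We use CM Jacobians studied in \cite{CLR} and \cite{TT}. The curve $v^2=u(u^{4g}+1)$ has the automorphisms
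\[
\omega(u,v)=(\zeta^2u,\zeta v),\qquad\tau(u,v)=(1/u,\ v/u^{2g+1}).
\]
Put $x=u+u^{-1}$ and $y=v(1+u)/u^{g+1}$. The quotient by $\tau$ is the genus $g$ curve $y^2=(x+2)D(x)$, where $D(u+u^{-1})=u^{2g}+u^{-2g}$. Let $J/\QQ$ be its Jacobian.

On the Jacobian of the first curve we have $\omega^{4g}=-1$ and $\tau\omega\tau=-\omega^{-1}$. So $\omega-\omega^{-1}$ commutes with $\tau$, and it gives a Galois-equivariant embedding of $F:=\QQ(\zeta-\zeta^{-1})$ in $\End(J_{\overline\QQ})\otimes\QQ$. The field $F$ is imaginary and cyclic of degree $2g$, so its proper subfields are real. Hence $J$ is absolutely simple with geometric endomorphism algebra $F$.

Let $J'$ be the quadratic twist of $J$ by $5$. A Galois element that fixes $F$ and negates $\sqrt5$ acts as $-1$ on $\Hom(J_{\overline\QQ},J'_{\overline\QQ})$. So $J$ and $J'$ are not isogenous. If an odd $p$ does not split completely in $F$, then $\Frob_p$ permutes the $2g$ eigenlines of $F$ in $V_\ell(J)\otimes\Ql$ in cycles of even length. Then $P_{J,p}$ is an even polynomial and is unchanged by the twist. Apart from finitely many primes, the point counts can thus differ only when $p$ splits completely in $F$ and is inert in $\QQ(\sqrt5)$. These primes have density $1/(4g)$.

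\subsection{The bound $15/16$}
Take $J$ as above with $g=1$, so that $F=\QQ(\sqrt{-2})$. Let $\varrho$ be the faithful representation of the dihedral group $\Gal(\QQ(\sqrt{-1},\sqrt[4]3)/\QQ)$ by signed permutations of $\ZZ^2$. Let $A$ be the twist of $J^2$ by $\varrho$. The dihedral field, $F$ and $\QQ(\sqrt5)$ are linearly disjoint. So $\End(A)=\ZZ$, and, as in \S\ref{exJ}, $A$ is not isogenous to its quadratic twist $A'$ by $5$.

The Frobenius trace of $A$ vanishes unless $p$ splits in $F$ and $\varrho(\Frob_p)=\pm1$, a condition of density $1/8$. When the trace vanishes, the quartic $P_{A,p}$ is even. So the simple surfaces $A$ and $A'$ have equal point counts outside a set of density $1/16$.

\subsection{The bound $1-1/(2\dim A')$}
Keep $g$, $\zeta$, $F$ and $J$ from \S\ref{exJ}. Choose a prime $w\equiv1+2g\pmod{4g}$, and let $F_1$ be the subfield of degree $2g$ of the $w$-th cyclotomic field. It is cyclic and imaginary. Let $K$ be the subfield of $FF_1(\sqrt{-1})$ fixed by an automorphism that generates both $\Gal(F/\QQ)$ and $\Gal(F_1/\QQ)$ and fixes $\sqrt{-1}$. Then $KF=KF_1=K(\zeta)$ is cyclic of degree $2g$ over $K$.

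Let $C$ be a $g$-dimensional abelian variety with CM by $F_1$. Choose a finite Galois extension $N/K$ containing $\sqrt\zeta$ over which $C$, its endomorphisms and its $3$-torsion points are defined. Put $A:=\Res_{N/K}C$ and $A':=J_K$. Since $F\ne F_1$, they have no common factor over $\Kbar$.

Let $\p$ be a prime of large norm $q$, with residue degree $f>1$ in $KF$ and residue degree $h$ in $N$. Since $q\equiv1\pmod4$ has order $f$ modulo $8g$, it has order $2f$ modulo $16g$. So $2f\mid h$. On $J$, the element $\Frob_\p^f$ acts as an element of $F$ that is fixed by $\Frob_\p$ and is therefore real. Thus each root $\pi$ of $P_{A',\p}$ satisfies $\pi^f=\pm q^{f/2}$, and so $\pi^h=q^{h/2}$.

Let $\varpi\in F_1$ be the Frobenius of $C$ at a prime above $\p$. The rational prime below $\p$ does not split completely in $F_1$, so complex conjugation fixes each prime of $F_1$ above it. Hence $\varpi/q^{h/2}$ is a unit with all absolute values $1$, that is, a root of unity. It is congruent to $1$ modulo $3$, so it equals $1$. The roots of $P_{A,\p}$ are therefore all the solutions of $x^h=q^{h/2}$. So \eqref{div} holds at all these $\p$, which have density $1-1/(2g)$.

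\subsection{The set $\Lambda$}\label{exLambda}
Let $w\ge5$ be prime and let $N/\QQ$ be cyclic of degree $w$. The variety $A':=\Res_{N/\QQ}E_N$ has endomorphism algebra $\QQ[\Gal(N/\QQ)]$, so it is square-free. Let $a_1,a_2$ be the roots of $P_{E,p}$. For large $p$, the number $|A'(\FF_p)|$ is either $|E(\FF_p)|^w$ or $(1-a_1^w)(1-a_2^w)$. If $\ell\not\equiv\pm1\pmod w$, then $\FF_{\ell^2}$ has no non-trivial $w$-th root of unity. Such an $\ell$ divides $|A'(\FF_p)|$ exactly when it divides $|E(\FF_p)|$. So Theorem \ref{main} fails for $A=E$ and a set $\Lambda$ of density $1-2/(w-1)$.

Next, let $N_1\subseteq N_2\subseteq\cdots$ be Galois number fields with union $\overline\QQ$. For each $j$, choose a finite set of primes, larger than those chosen before, that split completely in $N_j$ and whose reciprocals sum to at least $1$. The union of these sets is thick. It has density $0$, since for each $j$ all but finitely many of its members split completely in $N_j$.

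Finally, take any $A$, $A'$ and $\eta>0$. We choose primes $\ell_1<\ell_2<\cdots$ and numbers $x_j\ge j$ in turn. Let $\ell_j$ split completely in $N_j$ and exceed $|X(\FF_\p)|$ for all $\p$ of norm at most $x_{j-1}$, where $x_0:=1$. By \eqref{upper} we may also require that the $\p$ for which $\ell_j$ divides $|X(\FF_\p)|$ have density less than $2^{-j}\eta$. Then choose $x_j$ so that $|X(\FF_\p)|$ is prime to $\ell_1\cdots\ell_j$ for a proportion at least $1-\eta$ of the $\p$ of norm at most $x_j$. The set $\Lambda=\{\ell_1,\ell_2,\dots\}$ contains infinitely many primes that split completely in any given number field. Yet both radicals equal $1$ on a set of upper density at least $1-\eta$.

\end{document}
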